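\documentclass[12pt, oneside, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,linktocpage=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{maintheorem}{Theorem}
\newtheorem*{question}{Question}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
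\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}

\title[Severi--Brauer varieties]{Determinants on birational maps of Severi--Brauer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the abelianization of the birational automorphism group of a non-trivial Severi--Brauer surface over an arbitrary field. This removes the perfectness hypothesis from a theorem of Kurz. We then study his determinant in higher dimension. Automorphisms of a Severi--Brauer variety of dimension at least two are products of birational commutators, unless the variety comes from a division algebra of prime power degree. In that remaining case we construct characters of the birational automorphism group which are non-trivial on automorphisms. They exist over all local and global fields, and over any field after adjoining one variable. For division algebras of prime degree, the whole determinant extends over a class of Henselian fields.
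\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
For a variety $X$ over a field $k$, a basic question about the group $\Bir_k(X)$ is to describe its abelianization, and to decide what remains of $\Aut_k(X)$ there. For the projective plane over a perfect field nothing remains, and the abelianization is killed by $2$ \cite{Zim,LZ,LS}.

Severi--Brauer varieties behave differently. Let $X$ be the Severi--Brauer variety of a central simple $k$-algebra $A$ of degree $n$, so that $\dim X=n-1$. The reduced norm defines the \emph{determinant}
\[\det\colon \Aut_k(X)=A^*/k^*\longrightarrow k^*/(k^*)^n .\]
Suppose that $X=S$ is a non-trivial surface and that $k$ is perfect. Weinstein \cite{Wei} found generators of $\Bir_k(S)$. Blanc, Schneider and Yasinsky \cite{BSY} found the relations, and constructed quotients by counting Sarkisov links. Kurz \cite{Kur} proved that the determinant extends to $\Bir_k(S)$, and that together with the count of links it gives the abelianization.

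Our first result is this theorem over every field. The case of characteristic $3$ cannot be reached by passing to the perfect closure, since every Severi--Brauer surface becomes trivial there. Let $\cE_d$ be the set of $\Aut_k(S)$-orbits of closed points of degree $d$, separable or not.

\begin{maintheorem}\label{MainA}
Let $S$ be a non-trivial Severi--Brauer surface over an arbitrary field $k$, with algebra $A$, and let $q\in\cE_3$. There is an isomorphism
\[\Bir_k(S)^{\ab}\simeq\bigoplus_{\cE_3\setminus\{q\}}\Z/3\Z\ \oplus\ \bigoplus_{\cE_6}\Z\ \oplus\ \Nrd(A^*)/(k^*)^3\]
which sends an automorphism $\alpha$ to $(0,0,\det\alpha)$. Taking residue fields identifies $\cE_3$ with the set of isomorphism classes of cubic extensions of $k$ that split $A$, including the inseparable ones.
\end{maintheorem}

\noindent
Kurz asks for the exact size of the last summand. This is answered by known results: $c\in k^*$ is a reduced norm if and only if $(c)\cup[A]=0$ in $H^3(k,\Q/\Z(2))$. See \cite{MS}, and \cite{Gil} in characteristic $3$, where Kato's groups are used.

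The proof of Theorem~\ref{MainA} has the same outline as that of \cite{Kur}, and relies on the Sarkisov program for regular surfaces \cite{BFSZ}. We write links of degree $3$ as $w\mapsto w\wedge\ell w$ with $\ell\in A$, a formula which does not require separability. The vanishing of the determinant on elementary relations then becomes a polynomial identity over $\Z$, which we prove by a symmetry argument.

In higher dimension no usable presentation of $\Bir_k(X)$ is known, and we need another method. Let $v$ be a Henselian valuation on $k$, of any rank, with value group $\Gamma$ and residue field $\kappa$. It extends to a central division algebra $A$ of degree $n$ by $v(a)=v(\Nrd a)/n$. We write $\Gamma_A=v(A^*)$. The algebra is \emph{tame} if its associated graded ring $\gr A$ has centre $\gr k$ and rank $n^2$ over it. This is automatic if $\operatorname{char}\kappa$ does not divide $n$, and also over non-archimedean local fields and over Henselizations of global fields \cite[Chapter 8]{TW}.

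\begin{maintheorem}\label{MainB}
Let $(k,v)$ be a Henselian valued field and $p$ a prime. Let $A$ be a tame central division algebra whose degree and exponent are both $n=p^m$, and let $X$ be its Severi--Brauer variety. There is a surjective homomorphism
\[\delta\colon\Bir_k(X)\longrightarrow\Gamma_A/(\Gamma+p\Gamma_A)\]
such that $\delta(a)=v(a)$ for all $a\in A^*$. In particular $v\circ\det\colon\Aut_k(X)\to\Gamma/p\Gamma$ extends to $\Bir_k(X)$.

If $n=p\neq\operatorname{char}\kappa$ and $\kappa^*=(\kappa^*)^p$, then the determinant itself extends to $\Bir_k(X)$, and $\Aut_k(X)^{\ab}$ is a direct summand of $\Bir_k(X)^{\ab}$.
\end{maintheorem}

\noindent
The last assertion applies to all non-trivial Severi--Brauer varieties of dimension $p-1$ over $\mathbb C((t_1))\cdots((t_r))$, and over $\Q_l$ when $l\not\equiv0,1\pmod p$. Our last result identifies exactly the algebras for which automorphisms can survive in the abelianization.

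\begin{maintheorem}\label{MainC}
Let $X$ be the Severi--Brauer variety of a central simple algebra $A$ of degree $n\geq3$ over an arbitrary field $k$. The following are equivalent.
\begin{enumerate}
\item $A$ is a division algebra and $n$ is a prime power.
\item The map $\Aut_F(X_F)\to\Bir_F(X_F)^{\ab}$ is non-trivial for some field extension $F/k$.
\item This map is non-trivial for $F=k(t)$.
\end{enumerate}
If $k$ is a global field or a non-archimedean local field, they are also equivalent to:
\begin{enumerate}
\item[(4)] The map $\Aut_k(X)\to\Bir_k(X)^{\ab}$ is non-trivial.
\end{enumerate}
\end{maintheorem}

\noindent
We obtain these characters by comparing the two projections of the graph of a birational map. This idea comes from degree formulas \cite{Ros,Zai} and from Karpenko's work on cycles on Severi--Brauer varieties \cite{Kar}. We do not decide whether the whole determinant extends in prime degree $p\geq5$ over every field; see the question at the end.

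\section{Preliminaries}
\subsection{Mori fibre spaces and Sarkisov links}
Surfaces are regular and projective over $k$, but need not be smooth. A \emph{rank $r$ fibration} is a morphism $\pi\colon Y\to B$ from a surface to a point or a regular curve, such that $\pi_*\cO_Y=\cO_B$, the relative Picard rank is $r$, and $-K_Y$ is relatively ample. If $B$ is a point, $Y$ is a \emph{del Pezzo surface}. If $r=1$, it is a \emph{Mori fibre space}.

A rank $2$ fibration dominates two Mori fibre spaces, and the birational map between them is a \emph{Sarkisov link}. The links dominated by a rank $3$ fibration form a cycle, called an \emph{elementary relation}. The \emph{trivial relations} are those between isomorphisms, together with $\chi^{-1}\chi=\mathrm{id}$ and $\chi'=\beta\chi\alpha$, where $\chi,\chi'$ are links and $\alpha,\beta$ are isomorphisms.

\begin{theorem}[{\cite[Section 3]{BFSZ}; for perfect fields \cite{Isk,LZ}}]\label{Sarkisov}
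Over any field, the groupoid of birational maps between two-dimensional Mori fibre spaces is generated by Sarkisov links and isomorphisms. All relations follow from the trivial and the elementary ones.
\end{theorem}

\subsection{Properties of Severi--Brauer varieties}
We refer to \cite{GS} for the basic facts. Fix a separable closure $k^s$ and write $A\otimes k^s=\operatorname{End}(V)$. Then $X_{k^s}$ is the space $\PP(V)$ of lines in $V$. The Galois group acts on $V$ by semilinear maps defined up to scalars. A non-zero Galois-stable subspace $U\subset\operatorname{Sym}^jV^*$ defines a Severi--Brauer variety of class $-j[A]$, so
\begin{equation}\label{eq:index}
\operatorname{ind}(A^{\otimes j})\ \text{ divides }\ \dim U .
\end{equation}

The variety $X$ parametrizes right ideals of dimension $n$ in $A$. Let $\cI\subset A\otimes\cO_X$ be the universal ideal, a form of $\cO(-1)^{\oplus n}$. The line bundle
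\[\xi=\mathcal{H}om_A(\pr_2^*\cI,\pr_1^*\cI)\]
on $X\times X$ is a form of $\cO(-1,1)$. On $X^3$, composition gives
\begin{equation}\label{eq:cocycle}
\xi_{12}\otimes\xi_{23}\simeq\xi_{13}.
\end{equation}
These constructions apply equally to Azumaya algebras over a ring.

If $A$ is a division algebra of prime degree, Wang's theorem \cite{Wan} says that the kernel of $\Nrd$ is $[A^*,A^*]$. Hence $\det$ identifies $\Aut_k(X)^{\ab}$ with $\Nrd(A^*)/(k^*)^n$.

\subsection{Links and relations over an arbitrary field}
\begin{convention}
Until the end of Section~\ref{sec:ab}, $A$ is a division algebra of degree $3$, so $k$ is infinite. We write $S$ and $S^{\op}$ for the corresponding forms of $\PP(V)$ and $\PP(V^*)$; they are not isomorphic. The natural actions identify both automorphism groups with $A^*/k^*$, and on both we put $\det=\Nrd$. (On $S^{\op}$ this is the inverse of the determinant in \cite{Kur}.) A $d$-point is a closed point of degree $d$. We write $h$ for the class of a line over $k^s$ and for its pull-backs. Curves defined over $k$ have $h$-degree divisible by $3$.
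\end{convention}

For separable points, the description of links and relations below is known \cite{Wei,BSY,Rit}. Their numerical types over arbitrary fields are studied in \cite{BFSZ}. We give direct proofs of what we need.

\begin{lemma}\label{NoConic}
Let $Y$ be a surface birational to $S$. Then all closed points of $Y$ have degree divisible by $3$, and $Y$ is not a rank $r$ fibration over a curve.
\end{lemma}
\begin{proof}
The first property holds for $S$. It is preserved by blowing up and blowing down, and so is the vanishing of $H^1(Y,\cO_Y)$. If $\pi\colon Y\to B$ were a fibration over a curve, then $B$ and the generic fibre would both have canonical degree $-2$. Thus $K_Y\cdot\pi^*K_B=4$ would be the degree of a zero-cycle on $Y$, a contradiction.
\end{proof}

\begin{lemma}\label{Eigen}
Let $\varphi\in k[T]$ be a monic irreducible cubic. Taking the eigenline with eigenvalue $T$ is a bijection from $\{\ell\in A:\varphi(\ell)=0\}$ to the set of $k$-morphisms $\Spec k[T]/(\varphi)\to S$. The image of the morphism attached to $\ell$ is a $3$-point $z(\ell)$, defined as a scheme by $w\wedge\ell w=0$. We have $z(\ell)=z(\ell')$ if and only if $k(\ell)=k(\ell')$. The same holds on $S^{\op}$, using the transpose $\ell^t$.
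\end{lemma}
\begin{proof}
The minimal polynomial of $\ell$ on $V$ is $\varphi$. In a suitable basis $\ell$ is therefore a companion matrix, and $w\wedge\ell w=0$ defines the scheme $\{[1:T:T^2]:\varphi(T)=0\}$.

Conversely, let $j$ be a morphism as in the statement. Over $k^s$, the restriction map
\begin{equation}\label{eq:restr}
V^*\longrightarrow H^0(j^*\cO(1))
\end{equation}
has a proper Galois-stable kernel. By \eqref{eq:index} it is bijective. Multiplication by $T$ thus gives an endomorphism of $V^*$ which commutes with the Galois action. It equals $\ell^t$ for a unique $\ell\in A$, and this is the inverse construction. It also recovers the subfield $k(\ell)$ from the point $z(\ell)$. Finally, two generators of the same subfield have the same eigenlines.
\end{proof}

By the Skolem--Noether theorem, $\cE_3$ is therefore the set of isomorphism classes of cubic subfields of $A$, that is, of cubic splitting fields. Moreover, the stabilizer of $z(\ell)$ is the normalizer of $k(\ell)$. For $\ell\in A\setminus k$ we define
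\[\chi_\ell\colon S\dashrightarrow S^{\op},\qquad w\mapsto w\wedge\ell w .\]
For every $a\in A^*$ we have
\begin{equation}\label{eq:conj}
a\chi_\ell a^{-1}=\chi_{a\ell a^{-1}} .
\end{equation}

\begin{lemma}\label{3Link}
The map $\chi_\ell$ is a Sarkisov link based at $z(\ell)$, with inverse $\phi\mapsto\phi\wedge\ell^t\phi$. If $E$ is the exceptional curve over $z(\ell)$, the curve that it contracts has class $3h-2E$.
\end{lemma}
\begin{proof}
Let $w$ be a cyclic vector and $\phi=\det(w,\ell w,-)$. Then $\phi$ and $\ell^t\phi$ are independent, and both vanish on $w$. This proves the formula for the inverse, for any matrix with a cyclic vector over any field.

By Lemma~\ref{Eigen}, the graph is the blow-up of a $3$-point on either side. The line class of $S^{\op}$ is $h'=2h-E$, so $-K=h+h'$ is ample. By symmetry the other exceptional curve has class $2h'-h=3h-2E$.
\end{proof}

\begin{lemma}\label{Cubic}
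The blow-up of $S$ at a $6$-point is a del Pezzo surface. If $x_1,x_2$ are $3$-points, then the blow-up at $x_1$ and $\alpha(x_2)$ is a del Pezzo surface for general $\alpha\in\Aut_k(S)$.
\end{lemma}
\begin{proof}
In the second case we replace $x_2$ by $\alpha(x_2)$. Since $A^*$ is Zariski dense in $\mathrm{GL}(V)$, we may assume that the points are distinct, and that neither lies on the cubic contracted by the link at the other.

Let $Z$ be the centre and $Y$ the blow-up. Suppose that $Z_{k^s}$ lies on a conic. By \eqref{eq:index}, it lies on three independent conics. The greatest common divisor of all conics through $Z_{k^s}$ spans a Galois-stable line, so it is constant by \eqref{eq:index}. Two general such conics then meet in a scheme of length $4<6$, which is absurd. Hence $H^1(I_Z(2))=0$, and $I_Z(3)$ is globally generated by Castelnuovo--Mumford regularity. So $-K_Y$ is nef, and $K_Y^2=3$.

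It remains to exclude an integral curve $C$ with $K_Y\cdot C=0$. Put $c=[H^0(C,\cO_C):k]$ and $a=h\cdot C>0$. The Hodge index theorem gives $C^2<0$. Adjunction gives $C^2=-2\chi(\cO_C)$, and hence $C^2=-2c$. Both $c$ and $3$ divide $a$.

For a $6$-point, $C=m(2h-E)$, so $c=m^2$ divides $a=2m$. Then $m\le2$, contradicting $3\mid a$. For two $3$-points, $C=ah-m_1E_1-m_2E_2$ with $a=m_1+m_2$ and
\[c=m_1^2-m_1m_2+m_2^2\geq a^2/4.\]
This forces $a=c=3$ and, after renumbering, $(m_1,m_2)=(2,1)$. But $3h-2E_1$ is the class of an integral curve on $Y$ different from $C$, and $C\cdot(3h-2E_1)=-3$. This is impossible.
\end{proof}

\begin{lemma}\label{6Link}
Every $6$-point is the base point of a link $S\dashrightarrow S^{\op}$ of degree $5$.
\end{lemma}
\begin{proof}
Let $Y$ be the blow-up. By Lemmas~\ref{NoConic} and~\ref{Cubic}, its second contraction $Y\to S'$ sends a curve $E'=ah-mE$ to a $d$-point, with $3\mid d$.

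The class $C=12h-5E$ satisfies $C^2=K_Y\cdot C=-6$, so it is effective by Riemann--Roch. Since $C^2<0<C\cdot E$, an effective representative contains $E'$. Thus $d=-K_Y\cdot E'\le6$. If $d=3$, the equations $E'^2=K_Y\cdot E'=-3$ give $m^2-2m-2=0$, which has no integer solution. Hence $d=6$ and $E'=C$.

The Galois-invariant class $h'=5h-2E$ is orthogonal to $E'$, so it descends to $S'_{k^s}$. There $-K=3h'$ and $h'^2=1$. By Riemann--Roch, $|h'|$ is non-empty. Its members are integral curves of arithmetic genus $0$ with a line bundle of degree $1$, hence projective lines. Since $H^1(\cO)=0$, restriction to a member shows that $|h'|$ is a base-point-free net. It defines a finite birational morphism to $\PP^2$, which is an isomorphism. So $S'$ is a Severi--Brauer surface. Its Brauer class is the obstruction to descending $h'$ to $k$, namely $5[A]=-[A]$.
\end{proof}

A del Pezzo blow-up of $S$ has a centre of degree less than $9$. We have thus found all links starting from $S$, and by symmetry all those starting from $S^{\op}$. By Theorem~\ref{Sarkisov}, these two surfaces are the only Mori fibre spaces birational to $S$.

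Now let $Y$ be a rank $3$ fibration birational to $S$. It is a del Pezzo surface, with a morphism $\pi_1\colon Y\to S$ that blows up two $3$-points $z(\ell_0)$ and $z(\ell_1)$. The points are not infinitely near, since that would give a curve $C$ with $K_Y\cdot C=0$. We define recursively
\[\psi_i=\chi_{\ell_i}\ \ (i\text{ odd}),\qquad\psi_i=\chi_{\ell_i}^{-1}\ \ (i\text{ even}),\qquad\pi_{i+1}=\psi_i\pi_i .\]
Here $\ell_{i+1}$ is the element which corresponds, under Lemma~\ref{Eigen}, to the eigenline morphism of $\ell_{i-1}$ followed by $\psi_i$. The morphism $\pi_i$ blows up the two distinct points $z(\ell_{i-1})$ and $z(\ell_i)$. By construction, $\ell_{i+1}$ and $\ell_{i-1}$ have the same characteristic polynomial.

\begin{lemma}\label{Hexagon}
The elementary relation attached to $Y$ is $\psi_6\cdots\psi_1=g$, where $g\in\Aut_k(S)$.
\end{lemma}
\begin{proof}
Let $E_i$ be the curve contracted by $\pi_i$ to $z(\ell_i)$, and let $h_i$ be the line class of $\pi_i$. The other curve contracted by $\pi_i$ is $E_{i+1}$. We have $-K_Y=3h_i-E_i-E_{i+1}$ and $E_{i+2}=3h_i-2E_i$. Hence the classes $y_i=E_i+K_Y$ satisfy $y_{i+2}=y_{i+1}-y_i$. This sequence has period exactly $6$.
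\end{proof}

\section{The determinant of a relation}
\subsection{Trivial relations}
For perfect fields the next lemma appears in \cite{Kur}, where it is credited to the authors of \cite{BSY}.

\begin{lemma}\label{Trivial}
If $\chi\colon S\dashrightarrow S^{\op}$ is a link and $\chi\alpha=\beta\chi$ for automorphisms $\alpha,\beta$, then $\det\alpha=\det\beta$.
\end{lemma}
\begin{proof}
Suppose first that $\alpha$, and hence $\beta$, has order $3$. Represent them by $a,b\in A^*$, so that $a^3=\Nrd a$ and $b^3=\Nrd b$. Over $k^s$, represent $\chi$ by a homogeneous polynomial map $F\colon V\to V^*$ of degree $d\in\{2,5\}$ without common factor. Then $b^t\circ F\circ a=\lambda F$ for a scalar $\lambda$. The line $k^sF$ is Galois-stable and $a,b$ commute with the Galois action, so $\lambda\in k^*$. Iterating three times gives $\Nrd(b)\Nrd(a)^d=\lambda^3$. As $d\equiv-1\pmod3$, this is the claim.

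In general, $\alpha\mapsto\beta$ is a homomorphism on the stabilizer of the base point $x$, so it suffices to treat generators. If $x=z(\ell)$, we may assume that $\chi=\chi_\ell$. The stabilizer is generated by $k(\ell)^*$, for which $\beta=\alpha$ by \eqref{eq:conj}, and possibly by an element $j$ inducing an automorphism of order $3$ of $k(\ell)$. Then $j^3$ commutes with $k(\ell)$ and with $j$, so it is central and the first case applies.

If $x$ is a $6$-point, its stabilizer acts faithfully on $k(x)$, because the fixed scheme of $a\in A\setminus k$ is the $3$-point $z(a)$. So its order divides $6$. Since $A$ has no quadratic subfield, $A^*/k^*$ has no element of order $2$. We are again in the first case.
\end{proof}

\subsection{Elementary relations}
We begin with the split situation over a field $F$ of characteristic $0$. Let $\sigma=[yz:xz:xy]$. For $\alpha,\beta\in\mathrm{PGL}_3(F)$ put
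\[d(\beta\sigma\alpha)=\det\alpha/\det\beta\in F^*/(F^*)^3 .\]
This is well defined, since $\sigma$ commutes with permutation matrices and conjugates diagonal matrices to their inverses. Note that $d(\psi^{-1})=d(\psi)$.

Let $M\in\mathrm{GL}_3(F)$ be such that its columns and the coordinate points are six points in general position. Blow them up. Let $E_1$ be the triple of exceptional curves over the coordinate points, and $E_2$ the triple over the columns. The recursion in Lemma~\ref{Hexagon} gives triples $E_i$ for $i\in\Z/6\Z$. Choose contractions $\pi_i$ of $E_i+E_{i+1}$ to $\PP^2_F$ and set
\[c(M)=\prod_{i\in\Z/6\Z}d(\pi_{i+1}\pi_i^{-1})^{(-1)^{i+1}} .\]
Changing one $\pi_i$ multiplies two consecutive values of $d$ by the same factor. So $c(M)$ does not depend on the choices. The following lemma takes the place of the matrix computations in \cite[Section 5]{Kur}.

\begin{lemma}\label{Split}
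If $M=(m_{ij})$ is the generic matrix and $F=\Q(m_{ij})$, then $c(M)=1$.
\end{lemma}
\begin{proof}
Let $M^\circ=(m_{ij}^{-1})$. Let $P$ be the product of the entries of $M$, and $Q$ the product of its nine $2\times2$ minors. Put $D=\det M$ and $N=P\det M^\circ$. Up to sign, $N$ is the $6\times6$ determinant expressing that the six points lie on a conic. Thus general position means $PQDN\neq0$.

At a prime element of $\Z[m_{ij}]$ not dividing $PQDN$, the whole construction can be made over the local ring. So the valuation of $c(M)$ there is divisible by $3$. The entries, the minors and $D$ are irreducible. So is $N$ in $\Z[m_{ij}^{\pm1}]$, being a unit times the image of $D$ under an automorphism. Since $c(M)$ is invariant under permutations of rows and of columns, we obtain
\[c(M)=P^aQ^bD^eN^f,\qquad a,b,e,f\in\Z/3\Z .\]

Exchanging the two triples replaces $M$ by $M^{-1}$ and $\pi_i$ by $\pi_{2-i}$. This exchanges odd and even sides of the hexagon, so $c(M^{-1})=c(M)^{-1}$. Applying $\sigma$ replaces $M$ by $M^\circ$ and $\pi_i$ by $\pi_{3-i}$. This preserves the parity of the sides, so $c(M^\circ)=c(M)$. Up to signs, the two substitutions act as follows:
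\[\begin{array}{c|cccc}
&P&Q&D&N\\\hline
M\mapsto M^{-1}&QD^{-9}&PD^{-9}&D^{-1}&ND^{-4}\\
M\mapsto M^\circ&P^{-1}&QP^{-4}&NP^{-1}&DP^{-1}
\end{array}\]
The entry $ND^{-4}$ follows from $\det\operatorname{Sym}^2M=D^4$. The first row gives $a=-b$ and $f=0$. The second gives $e=f$ and $a=-a-4b-e-f$. Hence all four exponents vanish.
\end{proof}

\begin{proposition}\label{Elementary}
The automorphism $g$ of Lemma~\ref{Hexagon} has determinant $1$.
\end{proposition}
\begin{proof}
Let $\Z[\ell_0,\ell_1]$ be the polynomial ring in the entries of two $3\times3$ matrices, and let $K$ be its fraction field. The passage from $(\ell_{i-1},\ell_i)$ to $\ell_{i+1}$ makes sense for matrices over any ring, under three conditions at every prime:
\begin{itemize}
\item both matrices have a cyclic vector;
\item their schemes of eigenlines are disjoint;
\item the map \eqref{eq:restr}, for the eigenline morphism of $\ell_{i-1}$ followed by $\psi_i$, is bijective.
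\end{itemize}
These conditions are open. So $\psi_1,\dots,\psi_6$ are defined, as triples of quadratic forms, over an open subset $\Omega\subset\Spec\Z[\ell_0,\ell_1]$, and they are birational at each of its points. Our given pair of elements of $A$ defines a point $\omega\in\Omega(k^s)$.

\emph{The generic point.} Put $K''=\Q(B,M,\lambda,\mu)$, where $B,M$ are generic matrices and $\lambda,\mu$ are triples of variables. Embed $K$ in $K''$ by
\[\ell_1=B\diag(\lambda)B^{-1},\qquad\ell_0=BM\diag(\mu)(BM)^{-1}.\]
After changing coordinates by $B$, we are in the situation of Lemma~\ref{Split}. In particular $\psi_6\cdots\psi_1$ is linear. Represent it by a matrix $G$ over $\Z[\ell_0,\ell_1]$ with coprime entries. We have
\[\chi_{\ell_1}=(B^t)^{-1}\diag(\lambda_3-\lambda_2,\lambda_1-\lambda_3,\lambda_2-\lambda_1)\,\sigma\,B^{-1}.\]
This formula shows that $d(\psi_i)$ depends only on the eigenvalues of $\ell_i$, hence only on the parity of $i$. These factors therefore contribute a cube to $c(M)$. The sixth side of the hexagon is $G^{-1}\psi_6$, so $c(M)=(\det G)^{-1}$. By Lemma~\ref{Split}, $\det G=\rho^3$ with $\rho\in K''$.

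The field $K''$ is purely transcendental over the Galois extension $K'=K(\lambda,\mu)$ of $K$: one adjoins the scalings of the six eigenvectors. Thus $\rho\in K'$. As $K'$ contains no non-trivial cube root of unity, $\rho$ is Galois-invariant. By normality, $\rho\in\Z[\ell_0,\ell_1]$.

\emph{Specialization.} The composite of the six quadratic triples has the form $w\mapsto u(w)Gw$ with $u\in K[w]$. By Gauss's lemma, the coefficients of $u$ are regular on $\Omega$. At $\omega$ the composite is dominant. Hence $G(\omega)$ is invertible and represents $g$.

\emph{Descent.} For $\gamma\in\mathrm{SL}_3$, the matrices $G(\gamma\ell_0\gamma^{-1},\gamma\ell_1\gamma^{-1})$ and $\gamma G\gamma^{-1}$ are proportional. Both have coprime entries in the factorial ring $\Z[\mathrm{SL}_3][\ell_0,\ell_1]$, whose units are $\pm1$. They agree at $\gamma=1$, so they are equal. Thus $G$ is equivariant under conjugation and $\rho$ is invariant. The algebra $A$ is an inner twist of the matrix algebra, so Galois descent gives $G(\omega)\in A$ and $\rho(\omega)\in k$. Finally, $\Nrd G(\omega)=\rho(\omega)^3$.
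\end{proof}

\section{The abelianization of $\Bir_k(S)$}\label{sec:ab}
\begin{proof}[Proof of Theorem~\ref{MainA}]
The description of $\cE_3$ was given after Lemma~\ref{Eigen}. Let $\mathcal G$ be the groupoid of birational maps with objects $S$ and $S^{\op}$. Let $\mathcal H$ be the right-hand side in the theorem, written additively. Denote by $e_x$ the generator indexed by $x\in\cE_3\cup\cE_6$, with $e_q=0$. Choose a link $\tau_x\colon S\dashrightarrow S^{\op}$ based at a point of each orbit $x$. Every link from $S$ to $S^{\op}$ has the form $\beta\tau_x\alpha$. We put
\[\Phi(\alpha)=\det\alpha,\qquad\Phi(\beta\tau_x\alpha)=e_x+\det\alpha+\det\beta ,\]
where the first formula applies to automorphisms of either surface. Inverse links receive the opposite values. By Lemma~\ref{Trivial}, this is well defined and respects the trivial relations.

Consider an elementary relation. By Skolem--Noether, $\ell_1,\ell_3,\ell_5$ are conjugate in $A$, and so are $\ell_0,\ell_2,\ell_4,\ell_6$. By \eqref{eq:conj} and Proposition~\ref{Elementary},
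\begin{equation}\label{eq:hex}
\sum_{i=1}^6\Phi(\psi_i)=3\Phi(\chi_{\ell_1})-3\Phi(\chi_{\ell_0})=0=\Phi(g).
\end{equation}
Theorem~\ref{Sarkisov} now gives a homomorphism $\Phi\colon\mathcal G\to\mathcal H$. Its restriction to $\Bir_k(S)$ is surjective, since $\Phi(\tau_q^{-1}\tau_x)=e_x$.

Identifying the two objects by $\tau_q$ gives a homomorphism $\iota\colon\mathcal G\to\Bir_k(S)^{\ab}$ which extends the quotient map and kills $\tau_q$. It remains to factor $\iota$ through $\Phi$. For $a\in A\setminus k$ we have $a\chi_a=\chi_aa$. So the automorphisms of $S$ and of $S^{\op}$ defined by $a$ have the same image under $\iota$. By Wang's theorem this image depends only on $\det a$, and it is killed by $3$.

For $x\in\cE_3$, Lemma~\ref{Cubic} provides an elementary relation with $z(\ell_1)\in x$ and $z(\ell_0)\in q$. Applying $\iota$ to it as in \eqref{eq:hex} gives $3\iota(\tau_x)=3\iota(\tau_q)=0$. Therefore $e_x\mapsto\iota(\tau_x)$ and $\det\alpha\mapsto\iota(\alpha)$ define a homomorphism $\mathcal H\to\Bir_k(S)^{\ab}$, whose composite with $\Phi$ is $\iota$.
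\end{proof}

\section{The determinant in higher dimension}
\begin{convention}
In this section $k,v,A,X$ and $n=p^m$ are as in Theorem~\ref{MainB}. We put $\Lambda=\Gamma_A/\Gamma$, a finite abelian group.
\end{convention}

\subsection{An equivariant model}
We first remove the ramification of $A$ at the cost of a group action. For discrete valuations this is the familiar passage from an order to an Azumaya algebra on a root stack; compare \cite{CI}.

Choose $\gamma_j\in\Gamma_A$ whose classes, of orders $e_j$, decompose $\Lambda$ into cyclic summands. Choose $t_j\in k$ with $v(t_j)=e_j\gamma_j$. Then
\[k'=k[s_1,s_2,\dots]/(s_j^{e_j}-t_j)\]
is a totally ramified field extension, possibly inseparable, with value group $\Gamma_A$ and residue field $\kappa$. We grade it by $\Lambda$, giving $s_j$ the \emph{weight} $\gamma_j$. The weight of a homogeneous element is its valuation modulo $\Gamma$. So the valuation ring $R$ of $k'$ and its maximal ideal are graded, and the weight zero part of $k'$ is $k$. The grading is an action of the diagonalizable group scheme $H$ with character group $\Lambda$. The word \emph{equivariant} will refer to $H$.

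Choose $a_1,\dots,a_{n^2}\in A$ whose leading terms form a basis of $\gr A$ over $\gr k$. Then $v(\sum c_ia_i)=\min v(c_ia_i)$ for $c_i\in k$. Choose homogeneous $u_i\in k'$ with $v(u_i)=v(a_i)$, and put
\[\cA=\bigoplus_iR\,a_iu_i^{-1}\subset A\otimes_kk'.\]
This module contains $au^{-1}$ whenever $a\in A$, the element $u\in k'^*$ is homogeneous, and $v(a)\geq v(u)$. Hence it is a graded $R$-algebra. Its reduction $\cA_0=\cA\otimes_R\kappa$ satisfies
\[\cA_0\otimes_\kappa\gr k'\simeq\gr A\otimes_{\gr k}\gr k'.\]
By tameness, the right-hand side becomes central simple over the fraction field of $\gr k'$. So $\cA_0$ is central simple, and $\cA$ is an Azumaya algebra.

Let $\cX$ be its Severi--Brauer scheme. It is smooth and projective over $R$, and $H$ acts on it. The generic fibre is $X_{k'}$, and we call the closed fibre $X_0$. The bundles $\cI$ and $\xi$, and the isomorphism \eqref{eq:cocycle}, are equivariant.

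\begin{lemma}\label{Degree}
The degree of every equivariant line bundle on $X_0$ is divisible by $n$.
\end{lemma}
\begin{proof}
Otherwise, since $\det\cI$ has degree $-n$, there is such a bundle $L$ of degree $i$ with $0<i<n$. Then $H^0(X_0,L\otimes\cI^{\otimes i})$ is a graded right $\cA_0^{\otimes i}$-module of dimension $n^i$ over $\kappa$. So $\cA_0^{\otimes i}$ is opposite to the endomorphism algebra of this graded vector space, and it contains an idempotent of rank one and weight zero.

Lift the idempotent to an element $b\in\cA^{\otimes i}$ of weight zero. Then $b\in A^{\otimes i}$. Its reduced characteristic polynomial has coefficients in $R\cap k$, and its reduction has the simple root $1$. By Hensel's lemma it has a simple root in $k$. Thus $A^{\otimes i}$ contains an idempotent of rank one and is split. This contradicts the hypothesis on the exponent.
\end{proof}

An equivariant line bundle of degree zero on $X_0$ is given by a graded line over $\kappa$, that is, by a weight. Hence $\Pic^H(X_0)=\Z\cdot\det\cI\oplus\Lambda$. Let
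\[\varepsilon\colon\Pic^H(X_0)\longrightarrow\Lambda/p\Lambda\]
be induced by the second projection. We also write $\varepsilon$ for its composite with restriction from $\cX$. Determinants of perfect complexes are taken in the sense of \cite{KM}, and $\wt$ denotes the weight of a graded line.

\begin{proposition}\label{Key}
For every equivariant perfect complex $\cF$ on $X_0$,
\[\varepsilon(\det\cF)=\wt\det R\Gamma(X_0,\cF)\quad\text{in }\Lambda/p\Lambda .\]
\end{proposition}
\begin{proof}
Both sides are additive on the equivariant Grothendieck group. Say that an equivariant bundle has \emph{type $i$} if it is geometrically a direct sum of copies of $\cO(-i)$. We follow Quillen and Beilinson \cite{Qui,Bei}. The diagonal of $X_0\times X_0$ has a canonical, hence equivariant, Koszul resolution with terms $\pr_1^*\Omega^i\otimes\xi^{-i}$ for $0\le i<n$. Therefore
\[[\cF]=\sum_{i,j}(-1)^{i+j}\big[R^j\pr_{2*}\big(\pr_1^*(\cF\otimes\Omega^i)\otimes\xi^{-i}\big)\big],\]
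and the terms with index $i$ have type $i$. So we may assume that $\cF$ has type $i$, with $0\le i<n$.

If $i=0$, then $\cF=H^0(\cF)\otimes\cO$ and the assertion is clear. Let $0<i<n$. Then $R\Gamma(X_0,\cF)=0$, and we must show that $\varepsilon(\det\cF)=0$.

Choose a non-zero bundle $\cF_1$ of type $i$ with minimal rank $r$. If $\cF\neq0$, the graded space $\operatorname{Hom}(\cF_1,\cF)$ is non-zero. So there is a non-zero equivariant map to $\cF$ from a twist of $\cF_1$ by a character. Its kernel and cokernel have type $i$, and by minimality it is injective. By induction, $\cF$ has a filtration whose quotients are twists of $\cF_1$ by characters.

By Lemma~\ref{Degree}, $n$ divides $ir$. Thus $\operatorname{ord}_p(r)\geq m-\operatorname{ord}_p(i)\geq1$. In particular, twisting by a character does not change $\varepsilon(\det\cF_1)$, and we get
\[\varepsilon(\det\cF)=\frac{\operatorname{rk}\cF}{r}\,\varepsilon(\det\cF_1).\]
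Apply this to $\bigwedge^i\cI$. Its determinant is a power of $\det\cI$, so the left-hand side vanishes. Its rank satisfies $\operatorname{ord}_p\binom ni=m-\operatorname{ord}_p(i)$, so the integer $\binom ni/r$ is prime to $p$. Hence $\varepsilon(\det\cF_1)=0$, which finishes the proof.
\end{proof}

\subsection{Graphs of birational maps}
We call an $H$-stable open subset of $\cX$ \emph{big} if it contains the generic point of $X_0$ and all points of codimension one of $X_{k'}$.

\begin{lemma}\label{Big}
If $U\subset\cX$ is big, the restriction $\Pic^H(\cX)\to\Pic^H(U)$ is injective.
\end{lemma}
\begin{proof}
Let $L$ have an invariant generating section $s$ on $U$. Then $L$ has degree zero. Forgetting the action, it is pulled back from the local ring $R$, so it has a global generator $s_0$. The function $s/s_0$ extends to $X_{k'}$, hence is a constant in $k'^*$. It is a unit at the generic point of $X_0$, so it lies in $R^*$. Thus $s$ extends to an invariant generator on $\cX$.
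\end{proof}

For $f_1,\dots,f_r\in\Bir_k(X)$, let $W=W(f_1,\dots,f_r)\subset\cX^r$ be the schematic closure of the image of $(f_1,\dots,f_r)\colon X_{k'}\dashrightarrow X_{k'}^r$. It is integral, $H$-stable and flat over $R$. It is finitely presented, like every flat scheme of finite type over a domain \cite[I.3.4.7]{RG}.

Each projection $q_j\colon W\to\cX$ is proper and birational. So it is an isomorphism over a neighbourhood of every point whose local ring is a valuation ring. As $\cX$ is smooth over $R$, these points include the generic point of $X_0$ and the points of codimension one of $X_{k'}$. The largest open set $U_j$ over which $q_j$ is an isomorphism is therefore big.

Let $L$ be an equivariant line bundle on $W$. As a sheaf on the smooth $R$-scheme $\cX^r$, it is finitely presented and $R$-flat, hence perfect. So $Rq_{j*}L$ is perfect, and its formation commutes with restriction to the closed fibre $W_0$. The line bundle
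\[L_{(j)}=\det Rq_{j*}L\]
agrees with $L$ over $U_j$. By Lemma~\ref{Big}, it is determined by its restriction to any big open set. In particular, $L\mapsto L_{(j)}$ is a homomorphism.

\begin{lemma}\label{Indep}
The element $\varepsilon(L_{(j)})$ does not depend on $j$.
\end{lemma}
\begin{proof}
By base change and Proposition~\ref{Key}, it equals $\wt\det R\Gamma(W_0,L|_{W_0})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainB}]
For $f\in\Bir_k(X)$, restrict $\xi$ to $W(\mathrm{id},f)$ and put $\delta(f)=\varepsilon(\xi_{(1)})$. Given $f$ and $g$, consider $W(\mathrm{id},f,gf)$. Its projections to pairs of factors are birational onto $W(\mathrm{id},f)$, $W(\mathrm{id},g)$ and $W(\mathrm{id},gf)$. Comparing over big open sets, we find
\[\varepsilon\big((\xi_{12})_{(1)}\big)=\delta(f),\qquad\varepsilon\big((\xi_{23})_{(2)}\big)=\delta(g),\qquad\varepsilon\big((\xi_{13})_{(1)}\big)=\delta(gf).\]
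By Lemma~\ref{Indep} we may replace the index $(2)$ by $(1)$. Then \eqref{eq:cocycle} gives $\delta(gf)=\delta(f)+\delta(g)$.

Let $a\in A^*$, and choose a homogeneous $u\in k'$ with $v(u)=v(a)$. Then $au^{-1}$ is a unit of $\cA$, and it extends $a$ to an automorphism of $\cX$. On the graph of this automorphism, left multiplication by $ua^{-1}$ is a generator of $\xi$ of weight $v(a)$. So $\delta(a)=v(a)$, and $\delta$ is surjective.

Multiplication by $n$ defines a homomorphism $\Lambda/p\Lambda\to\Gamma/p\Gamma$. Its composite with $\delta$ extends $v\circ\det$. Under the last hypotheses of the theorem, all units are $p$-th powers by Hensel's lemma. So $v$ identifies $k^*/(k^*)^p$ with $\Gamma/p\Gamma$, and we have extended $\det$. The extension has the same image as $\det$. By Wang's theorem it gives a retraction $\Bir_k(X)^{\ab}\to\Aut_k(X)^{\ab}$.
\end{proof}

\section{Automorphisms in the abelianization of $\Bir_k(X)$}
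\noindent
The field $k$ is again arbitrary. We first construct a character over $k(t)$, with no condition on the exponent of $A$.

\begin{proposition}\label{Parameter}
Let $A$ be a division algebra of degree $n=p^m>1$. There is a homomorphism $\Bir_{k(t)}(X_{k(t)})\to\Z/p\Z$ which sends the automorphism $t-a$ to $1$ for every $a\in A\setminus k$.
\end{proposition}
\begin{proof}
By \cite[Proposition 2.1.1]{Kar}, every cycle of positive codimension on $X$ has degree divisible by $p$. We recall a consequence. The first projection of $X\times X$ is a projective bundle with relative hyperplane class $c_1(\xi)$. So a class of dimension $n-1$ on $X\times X$ can be written as $\sum_i\pr_1^*z_i\cdot c_1(\xi)^{n-1-i}$ with $z_i\in\mathrm{CH}^i(X)$. Its degrees over the two factors are $\deg z_0$ and $\sum_i(-1)^{n-1-i}\deg z_i$. They are congruent modulo $p$.

For $f\in\Bir_{k(t)}(X_{k(t)})$, evaluation at the generic point of $X$ gives a morphism
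\[\PP^1_{k(X)}\longrightarrow X_{k(X)}\simeq\PP^{n-1}_{k(X)}.\]
Let $\nu(f)$ be the degree of the pull-back of $\cO(1)$. Clearly $\nu(t-a)=1$.

Let $W\subset X^3\times\PP^1$ be the closure of the image of $(\mathrm{id},f,gf)$. For a line bundle $L$ on $W$, let $\deg_jL$ be its degree on the generic fibre of the $j$-th projection $W\to X$. This is the degree of the cycle $c_1(L)\cap[W]$ over the $j$-th factor. Pushing this cycle to $X\times X$, we see that $\deg_jL$ modulo $p$ does not depend on $j$. By \eqref{eq:cocycle},
\[\nu(gf)=\deg_1\xi_{13}\equiv\deg_1\xi_{12}+\deg_2\xi_{23}=\nu(f)+\nu(g)\pmod p.\qedhere\]
\end{proof}

In the other direction we use the following observation.

\begin{lemma}\label{Comm}
Let $T$ be a torus, $P$ a $T$-torsor and $a\in T(k)$. Then $(x,y)\mapsto(ax,y)$ is a commutator in $\Aut_k(P\times T)$.
\end{lemma}
\begin{proof}
It is the commutator of $(x,y)\mapsto(yx,y)$ and $(x,y)\mapsto(x,ay)$.
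\end{proof}

\begin{proposition}\label{Vanish}
If $n\geq3$ and $A$ is not a division algebra of prime power degree, then $\Aut_k(X)$ lies in the commutator subgroup of $\Bir_k(X)$.
\end{proposition}
\begin{proof}
The multiplicative group of a central division algebra is generated by its separable maximal subfields. Indeed, if the algebra is not $k$, then $k$ is infinite and the generators of such subfields form a dense open set.

\emph{Case 1: $A=M_r(D)$, with $D$ a division algebra of degree $s$ and $r\geq2$.} Elementary matrices are commutators, because $r\geq3$ or $D$ is infinite. So it suffices to treat $\diag(a,1,\dots,1)$, where $a$ lies in a separable maximal subfield $L\subset D$.

Write $V=V_D^{\oplus r}$. A general point of $X$ has the form $[y_1w:\dots:y_{r-1}w:w]$ with unique $y_i\in L\otimes k^s$. This gives a $k$-birational map from $X$ to the product of $\mathbb A^{n-s}$ with the Severi--Brauer variety of $D$. Our element acts only on $\mathbb A^{n-s}$, by the linear map $y_1\mapsto ay_1$. Note that $n-s\geq2$. If $D=k$, this map is $\diag(c,1,\dots,1)$ with $c\in k^*$. Otherwise $k$ is infinite, and the map has this form modulo the perfect group $\mathrm{SL}_{n-s}(k)$. We conclude by Lemma~\ref{Comm} with $P=T=\Gm$.

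\emph{Case 2: $A=A_1\otimes A_2$, with $A_i$ division algebras of coprime degrees $n_i\geq2$.} Restriction and extension of scalars give maps $K_1(A)\to K_1(A_1)\to K_1(A)$. Their composite is induced by the $A$-bimodule $A\otimes_{A_1}A\simeq A^{\oplus n_2^2}$, so it is the $n_2^2$-th power. The same holds with the indices exchanged. Since $K_1$ of a division algebra is the abelianization of its multiplicative group, $A_1^*$ and $A_2^*$ generate $(A^*)^{\ab}$. By symmetry it suffices to treat $a\in L_1^*$, where $L_i\subset A_i$ are separable maximal subfields.

Put $T_i=R_{L_i/k}\Gm/\Gm$ and $T=R_{L_1\otimes L_2/k}\Gm/\Gm$. The Severi--Brauer varieties of $A_i$ and of $A$ contain open torsors $P_i$ and $P$ under these tori. The Segre map $P_1\times P_2\to P$ is equivariant for the inclusion $T_1\times T_2\subset T$. Let $Q=T/(T_1\times T_2)$ and $F=k(Q)$.

The groups $H^1(F,T_i)\subset\Br(F)$ are killed by the coprime integers $n_i$. So $H^1(F,T_1\times T_2)\to H^1(F,T)\subset\Br(F)$ is injective. The generic fibre of $T\to Q$ lies in the kernel, and hence $T\to Q$ has a rational section $j$. The map
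\[P_1\times P_2\times Q\dashrightarrow P,\qquad(x_1,x_2,y)\mapsto j(y)\,(x_1\otimes x_2)\]
is birational, and $a$ acts on the factor $P_1$ only.

By a theorem of Klyachko, over an infinite field the torus $Q$ attached in this way to two \'etale algebras of coprime degrees is rational; see \cite[Theorem 2.1]{FvG}. The torus $T_1$ is rational too, and $\dim Q=(n_1-1)(n_2-1)\geq\dim T_1$. So $Q$ is birational to the product of $T_1$ and an affine space, and Lemma~\ref{Comm} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainC}]
Proposition~\ref{Parameter} shows that (1) implies (3). Each of (3) and (4) implies (2). If (1) fails over $k$, it fails over every extension, so (2) fails by Proposition~\ref{Vanish}.

It remains to deduce (4) from (1) when $k$ is local or global. In the global case, the index $n=p^m\geq3$ is the least common multiple of the local indices. So the local index equals $n$ at some finite place $v$. Over the Henselization at $v$, or over $k$ itself in the local case, $A$ is a tame division algebra of exponent $n$ with $\Gamma_A/\Gamma\simeq\Z/n\Z$. Restricting the homomorphism of Theorem~\ref{MainB} gives a character $\Bir_k(X)\to\Z/p\Z$. It is surjective on $A^*$, because $A$ is dense in its completion at $v$.
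\end{proof}

By Theorem~\ref{MainC}, a non-trivial determinant can extend to $\Bir_k(X)$ only for division algebras of prime power degree. Theorem~\ref{MainA} settles degree $3$ over all fields. In higher degree, Theorem~\ref{MainB} does not detect reduced norms which are units, and the following remains open.

\begin{question}
Let $X$ be a non-trivial Severi--Brauer variety of dimension $p-1$ over an arbitrary field $k$, with $p\geq5$ prime. Does $\det\colon\Aut_k(X)\to k^*/(k^*)^p$ extend to $\Bir_k(X)$?
\end{question}

\end{document}
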